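\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Nonreflection of nonmetrizability]{A short proof of compact totally
disconnected nonreflection of nonmetrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koszmider proved in ZFC that the closed totally disconnected subspaces of a
nonmetrizable compact space may all be metrizable. We give a short proof of
this theorem and of its refinements concerning continuous images and
dimension. For every nonempty compact metrizable $Q$ we define a compact
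space which maps onto the one-point compactification of an uncountable
discrete space and in which every nonmetrizable closed subspace contains a
copy of $Q$ and has the same dimension as $Q$.
\end{abstract}

\maketitle

\section{Introduction}

The nonmetrizability of a compact space is always witnessed by a subspace of
cardinality $\omega_1$, by a theorem of A. Dow \cite{dow}. This note concerns
witnesses which are closed and totally disconnected.

\begin{question}\label{question}
Does every nonmetrizable compact space have a closed subspace which is
nonmetrizable and totally disconnected?
\end{question}

Counterexamples under additional axioms have long been known. One is a Souslin
continuum. Another is V. Fedorchuk's space, built under the continuum
hypothesis, whose infinite closed subsets are all $n$-dimensional
\cite{fedorchuk75}. More recently, consistent counterexamples were found among
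Corson compacta by G. Plebanek \cite{plebanek} and among Eberlein compacta by
W. Marciszewski \cite{marciszewski}. The question was settled in ZFC by
P. Koszmider, whose result is the following
\cite[Theorems 3.2 and 3.3]{koszmider}:
{\it\begin{enumerate}
\item[(a)] Some nonmetrizable compact space has no closed subspace which is
nonmetrizable and totally disconnected.
\item[(b)] A space as in {\rm(a)} can have a closed subspace with a
nonmetrizable totally disconnected continuous image.
\item[(c)] For each $n\in\N\cup\{\infty\}$, some nonmetrizable compact space
has all its nonmetrizable closed subspaces of dimension $n$.
\end{enumerate}}

We obtain all three statements from one space. Given a nonempty compact
metrizable $Q$, we define in ZFC a compact $K$ such that:
{\it\begin{enumerate}
\item[(1)] $K$ maps continuously onto the one-point compactification $A(\cc)$
of the discrete space of cardinality $\cc=2^\omega$. In particular $K$ is
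nonmetrizable (Theorem \ref{main}).
\item[(2)] Every nonmetrizable closed $L\subseteq K$ contains a copy of $Q$
(Theorem \ref{main}).
\item[(3)] Every such $L$ satisfies $\dim L=\ind L=\Ind L=\dim Q$
(Theorem \ref{dimension}).
\end{enumerate}}
For $Q=[0,1]$, items (1) and (2) give (a), and they give (b) with $K$ itself
as the subspace, since $A(\cc)$ is totally disconnected and nonmetrizable.
For $Q=[0,1]^n$, where $[0,1]^\infty$ is the Hilbert cube, (1) and (3) give
(c). The consistency results of \cite{koszmider} about continuous images of
subspaces are not treated here.

The strategy is Koszmider's: points of a metrizable compact space are replaced
by fibers, and a diagonal choice forces every large closed set to contain a
large part of some fiber. Spaces of this kind are resolutions in the sense of
Fedorchuk \cite{fedorchuk68, watson}. The argument is shorter than that of
\cite{koszmider} for three reasons.

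First, only closed sets need to be anticipated. So the principle of
K. Ciesielski and R. Pol \cite{cpol}, which guesses convergent sequences
inside arbitrary uncountable sets of reals, is not needed. What remains of its
proof is the choice of distinct points from the perfect sets, as in
F. Bernstein's classical recursion. Second, each fiber gets one spare point,
which turns out to be isolated, as in the Alexandroff duplicate (duplicates
are also used in \cite{marciszewski}). This yields nonmetrizability and (b) at
once, whereas in \cite{koszmider} statement (b) requires a second construction
involving a Bernstein set. Third, we split the Cantor set, using locally
constant functions, and describe the space by equations. Then compactness is
immediate, no neighbourhood bases have to be determined, and the upper bound
on the dimension can be read off from the coordinates.

All spaces are Hausdorff. We write $C$ for the Cantor set. A perfect set is a
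nonempty closed subset of $C$ without isolated points. Recall that $C$ has
$\cc$ closed subsets, that each uncountable one contains a perfect set, and
that each perfect set has $\cc$ points. These facts, and the dimension theory
recalled before Theorem \ref{dimension}, can be found in \cite{engelking}.

\section{Splitting the Cantor set}

The following is a variant of \cite[Definition 2.1]{koszmider} with no density
requirement on the functions.

\begin{definition}\label{split}
Let $Y$ be compact metrizable, and let $f_r\colon C\setminus\{r\}\to Y$ be
continuous for each $r\in C$. The split Cantor set given by $(f_r)_{r\in C}$ is
\[
K=\{(x,y)\in C\times Y^{C}:\ y(r)=f_r(x)\ \text{for all } r\neq x\}.
\]
We put $\pi(x,y)=x$ for $(x,y)\in K$, and call $K_r=\pi^{-1}(r)$ the fiber
over $r$.
\end{definition}

\begin{proposition}\label{basic}
Let $K$ be as above.
\begin{enumerate}
\item $K$ is compact.
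\item The map $(r,y)\mapsto y(r)$ is a homeomorphism of $K_r$ onto $Y$.
\item If $L\subseteq K$ is closed and $\pi[L]$ is countable, then $L$ is
metrizable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For each $r$, the condition ``$x\neq r$ and $y(r)\neq f_r(x)$'' defines an
open subset of $C\times Y^C$, and $K$ is the complement of the union of these
sets.

(2) On $K_r$ the coordinate $y(r)$ is free and all other coordinates are fixed.

(3) Put $X=\pi[L]$. If $(x,y)\in L$ and $r\notin X$, then $y(r)=f_r(x)$. Hence
$(x,y)\mapsto(x,y|X)$ is a continuous injection of the compact space $L$ into
the metrizable space $C\times Y^X$.
\end{proof}

\section{The examples}

Fix a nonempty compact metrizable space $Q$.

\begin{lemma}\label{choice}
There are locally constant functions $f_r\colon C\setminus\{r\}\to Q$, for
$r\in C$, such that every perfect set $P$ has a point $r$ with
\[
\{r\}\times Q\ \subseteq\ \overline{\{(x,f_r(x)):x\in P\setminus\{r\}\}}.
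\]
\end{lemma}

\begin{proof}
There are at most $\cc$ perfect sets and each has $\cc$ points, so by recursion
we can choose pairwise distinct points $r_P\in P$. Let $(q_k)_{k\in\N}$ list a
countable dense subset of $Q$, each element infinitely often.

Let $r=r_P$. As $r$ is not isolated in $P$, it has a base of clopen
neighbourhoods $C=U_0\supseteq U_1\supseteq\dots$ such that each
$U_k\setminus U_{k+1}$ contains a point $x_k\in P$. Let $f_r$ be equal to $q_k$
on $U_k\setminus U_{k+1}$. Since $x_k\to r$, the points
$(x_k,f_r(x_k))=(x_k,q_k)$ cluster at every point of $\{r\}\times Q$. For $r$
not of the form $r_P$, let $f_r$ be constant.
\end{proof}

Let $Y=Q\cup\{*\}$, where $*$ is a new isolated point. Regard the functions of
Lemma \ref{choice} as maps into $Y$, and let $K$ be the split Cantor set which
they give.

\begin{theorem}\label{main}
The compact space $K$ maps continuously onto $A(\cc)$, so it is nonmetrizable.
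Every nonmetrizable closed subspace of $K$ contains a copy of $Q$.
\end{theorem}

\begin{proof}
As $f_r$ omits the value $*$, the open set $\{(x,y)\in K:y(r)=*\}$ lies in
$K_r$, and so it is a single point by Proposition \ref{basic} (2). This gives
$\cc$ isolated points of $K$, one in each fiber. Collapsing the rest of $K$ to
a point maps $K$ continuously onto $A(\cc)$.

Let $L\subseteq K$ be closed and nonmetrizable. By Proposition \ref{basic} (3)
the closed set $\pi[L]$ is uncountable, so it contains a perfect set $P$. Take
$r\in P$ as in Lemma \ref{choice}. The compact set
\[
\{(x,y(r)):(x,y)\in L\}\subseteq C\times Y
\]
contains $(x,f_r(x))$ for every $x\in P\setminus\{r\}$, and hence it contains
$\{r\}\times Q$. By Proposition \ref{basic} (2), $L\cap K_r$ contains a copy
of $Q$.
\end{proof}

This proves (a) and (b). For (c) we use the following standard facts
\cite[Chapter 7]{engelking}. For compact spaces $\dim\leq\ind\leq\Ind$, and
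none of these increases on passing to a closed subspace. For compact metrizable
spaces the three coincide, and a finite union of closed subsets of dimension
less than $n$ has dimension less than $n$. The empty set has dimension $-1$.
Much more general estimates for resolutions are known, see \cite{krzempek},
but here a direct argument suffices.

\begin{theorem}\label{dimension}
If $L\subseteq K$ is closed and nonmetrizable, then
$\dim L=\ind L=\Ind L=\dim Q$.
\end{theorem}

\begin{proof}
Let $n=\dim Q$. By Theorem \ref{main},
$n\leq\dim L\leq\ind L\leq\Ind L\leq\Ind K$. So we may assume that $n$ is
finite, and we must show that $\Ind K\leq n$.

Call an open subset of $K$ good if its boundary is covered by finitely many
fibers (so it is metrizable) and has dimension less than $n$. Finite unions and
finite intersections of good sets are good. The sets $\pi^{-1}[U]$, for clopen
$U\subseteq C$, are good. The space $Y$ has a base of open sets $V$ with
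$\dim\partial V<n$, and for these $V$ the sets $\{(x,y)\in K:y(r)\in V\}$ are
good too. Indeed, outside $K_r$ the coordinate $y(r)=f_r(x)$ is locally
constant, so the boundary of such a set lies in
$\{(r,y)\in K_r:y(r)\in\partial V\}$, which is a copy of $\partial V$.

Thus the good sets form a base of $K$ closed under finite unions. By
compactness, every neighbourhood of a closed set $F\subseteq K$ contains a good
neighbourhood of $F$. Hence $\Ind K\leq n$.
\end{proof}

The example for (a) in \cite{koszmider} is a split interval in the sense of
Definition 2.1 of that paper, and the proof above gives such a space as well.
Replace $C$ by $[0,1]$ and take $Y=Q=[-1,1]$. In Lemma \ref{choice}, for
$r=r_P$ pick distinct $x_k\in P\setminus\{r\}$ converging to $r$, and extend
$x_k\mapsto q_k$ to a continuous $f_r\colon[0,1]\setminus\{r\}\to[-1,1]$ by the
Tietze theorem. For the other $r$ put $f_r(x)=\sin(1/(x-r))$. Proposition
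\ref{basic} and the second paragraph of the proof of Theorem \ref{main} apply
unchanged. The resulting compact space is nonmetrizable because no countable
set of coordinates separates its points.

\begin{thebibliography}{99}

\bibitem{cpol} K. Ciesielski, R. Pol, \emph{A weakly Lindel\"of function space
$C(K)$ without any continuous injection into $c_0(\Gamma)$}, Bull. Polish Acad.
Sci. Math. 32 (1984), 681--688.

\bibitem{dow} A. Dow, \emph{An empty class of nonmetric spaces}, Proc. Amer.
Math. Soc. 104 (1988), 999--1001.

\bibitem{engelking} R. Engelking, \emph{General Topology}, 2nd ed., Heldermann,
Berlin, 1989.

\bibitem{fedorchuk68} V. V. Fedorchuk, \emph{Bicompacta with noncoinciding
dimensionalities}, Dokl. Akad. Nauk SSSR 182 (1968), 275--277.

\bibitem{fedorchuk75} V. V. Fedorchuk, \emph{A compact Hausdorff space all of
whose infinite closed subsets are $n$-dimensional}, Math. USSR-Sb. 25 (1975),
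37--57.

\bibitem{koszmider} P. Koszmider, \emph{On the problem of compact totally
disconnected reflection of nonmetrizability}, Topology Appl. 213 (2016),
154--166; arXiv:1509.05282.

\bibitem{krzempek} J. Krzempek, \emph{Fully closed maps and non-metrizable
higher-dimensional Anderson--Choquet continua}, arXiv:0805.2087.

\bibitem{marciszewski} W. Marciszewski, \emph{On two problems concerning
Eberlein compacta}, arXiv:2103.03153.

\bibitem{plebanek} G. Plebanek, \emph{Musing on Kunen's compact $L$-space},
arXiv:2012.01849.

\bibitem{watson} S. Watson, \emph{The construction of topological spaces: planks
and resolutions}, in: Recent Progress in General Topology, North-Holland,
Amsterdam, 1992, 673--757.

\end{thebibliography}

\end{document}
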